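\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[proposition]{Example}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Rotational beta expansion]{Rotational beta expansion: An elementary proof of ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama and Caalim found two thresholds for the expansion constant of a rotational beta transformation. Above the first, the absolutely continuous invariant probability measure is unique; above the second, it is equivalent to Lebesgue measure. We give a short self-contained proof with the same thresholds. A count of cylinders shows that every invariant set of positive area contains a disc up to a null set, and both assertions follow by applying the map once to part of a nearly largest such disc. No result on piecewise expanding maps is used.
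\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$ and let $\zeta$ be a non-real complex number of modulus one. Take $\xi\in\C$ and a lattice $\L=\Z\eta_1+\Z\eta_2$ in $\C$. The parallelogram
$$
\X=\xi+[0,1)\eta_1+[0,1)\eta_2
$$
tiles the plane by its translates $\X+d$ $(d\in\L)$, which we call {\it cells}. The {\it rotational beta transformation} $T:\X\to\X$ is
$$
T(z)=\beta\zeta z-d(z),
$$
where $\X+d(z)$ is the cell containing $\beta\zeta z$. The {\it digits} of $z$ are $d_n=d(T^{n-1}(z))$. Akiyama and Caalim \cite{AC1} introduced $T$ as a planar version of the beta and negative beta transformations \cite{Renyi,IS}. We write $m$ for Lebesgue measure on $\C$, and ACIM for a $T$-invariant probability measure absolutely continuous with respect to $m$. The theory of piecewise expanding maps \cite{Buzzi,Saussol,Tsujii} provides an ACIM for every $\beta>1$, but there may be several.

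Let $\theta\in(0,\pi/2]$ be the smaller angle of $\X$ and let $w=\min\{|\eta_1|,|\eta_2|\}\sin\theta$ be its smaller height. Let $r=\max_{z\in\C}\dist(z,\L)$ be the covering radius of $\L$. With $c=\cot(\theta/2)$, put
$$
\nu_1=\begin{cases}
2 & \text{if } c<2,\\[1mm]
\dfrac{c^2}{2(c-1)}=\dfrac{1+\cos\theta}{2(\sin\theta+\cos\theta-1)} & \text{if } c\ge 2,
\end{cases}
$$
$$
\nu_2=1+\frac1{\sin\theta\cos(\theta/2)},
\qquad
B_j=\max\left\{\nu_j,\frac{2r}{w}\right\}\quad(j=1,2).
$$
These are the constants of \cite{AC1}. Note that $B_j\ge\nu_j\ge2$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[{Akiyama--Caalim \cite[Theorem 1.1]{AC1}}]\label{Main}
For $\beta>B_1$, the map $T$ has exactly one ACIM. For $\beta>B_2$, it has exactly one ACIM, and this measure is equivalent to $m$ on $\X$.
\end{theorem}

The original proof builds, by induction on $n$, finer and finer coverings by discs centered at the inverse images of a point. For the bound $B_1$, this is done for the corner $\xi$ and then transferred to nearby points off the orbit of the discontinuities. A second proof by the same authors \cite{AC2} follows the largest {\it holes} left by the inverse images and classifies the extremal positions of a disc cut by two lines. To pass from inverse images to measures, both proofs rest on Saussol's spectral analysis of the transfer operator \cite{Saussol}, which supplies an ACIM together with a disc where its density is bounded below.

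We work forward and with sets. By an {\it invariant set} we mean a Borel set $E\subset\X$ with $T(E)\subset E$ and $m(E)>0$. All discs are open, and $B(x,s)$ is the disc of center $x$ and radius $s$. Two lemmas are needed.

\begin{lem}\label{Disc}
Let $\beta>2$ and let $E$ be an invariant set. Then $E$ carries an ACIM, and $m(B\setminus E)=0$ for some disc $B$.
\end{lem}

\begin{lem}\label{Cut}
Let $0<s<w/2$. A disc $B$ contains a disc of radius $s$ lying in a single cell, provided that
\begin{enumerate}
\item $B$ has radius $\nu_1s$ and contains no point of $\xi+\L$, or
\item $B$ has radius $\nu_2s$.
\end{enumerate}
\end{lem}

In \S\ref{M} we deduce the theorem from these by one extremal argument. There is no induction on coverings, no perturbation of the corner, and no need to follow the orbit of the discontinuities.

Lemma \ref{Disc}, which takes the place of the spectral theory, is proved in \S\ref{D}. As in R\'enyi's treatment of the interval \cite{Renyi}, it comes from a bound on the number of cylinders. The point in the plane is that a convex set which meets a strip narrower than itself must meet one of the two boundary lines. This reduces the count to dimension one. Lemma \ref{Cut} is proved by convexity in \S\ref{C}.

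\begin{rem}
The closest earlier work is \cite{AC2}, and we owe to its holes the idea of looking at a largest disc. The configurations which produce $\nu_1$ and $\nu_2$, in particular the rhombus in \S\ref{C}, are those of \cite{AC1}. Two devices in \S\ref{D} are standard: choosing an iterate for which expansion beats cutting (cf.\ \cite{Buzzi,Saussol,Tsujii}), and finding a disc in an invariant set as a limit of nearly filled discs of fixed size (cf.\ \cite{ABV,AP}). The paper \cite{AC2} also obtains smaller constants for small $\theta$ and results in higher dimensions, which we do not reprove.
\end{rem}

\section{Proof of Theorem \ref{Main}}\label{M}

Let $E$ be an invariant set. Call a disc {\it full} if it is contained in $E+\L$ up to a null set. We claim the following.

\medskip
{\it If $\beta>B_1$, then some disc centered at $\xi$ is full. If $\beta>B_2$, then $m(\X\setminus E)=0$.}
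\medskip

Let $\beta>B_j$. Both statements hold when $m(\X\setminus E)=0$, so assume $m(\X\setminus E)>0$. Let $\rho$ be the supremum of the radii of full discs. By Lemma \ref{Disc}, $\rho>0$. Moreover $\rho\le r$, because the $\L$-translates of a full disc are full, and they cover $\C$ if the radius exceeds $r$. Since $\beta>2r/w$ and $\beta>\nu_j$, we can choose $s$ with
$$
\frac{\rho}{\beta}<s<\min\left\{\frac w2,\frac{\rho}{\nu_j}\right\}.
$$
No full disc of radius $s$ lies in a single cell. Otherwise we could translate it into $\X$ and multiply it by $\beta\zeta$. As $\beta\zeta E\subset E+\L$, the result would be a full disc of radius $\beta s>\rho$.

On the other hand, there is a full disc $B$ of radius $\nu_js<\rho$. For $j=2$, this contradicts Lemma \ref{Cut}. For $j=1$, the same lemma forces $B$ to contain a point of $\xi+\L$, so a small disc centered at $\xi$ is full. The claim is proved.

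An ACIM exists by Lemma \ref{Disc} with $E=\X$. To a non-zero finite invariant measure with Borel density $h\ge0$, we attach the set
$$
E_h=\{z\in\X \mid h(T^n(z))>0 \text{ for all } n\ge0\}.
$$
It carries that measure, and hence is an invariant set. If $\beta>B_2$, the claim gives $h>0$ almost everywhere on $\X$. Thus every ACIM is equivalent to $m$ on $\X$.

Finally, let $\beta>B_1$ or $\beta>B_2$, and suppose that $h$ and $h'$ are the densities of two different ACIM's. The measure with density $\min\{h,h'\}$ is invariant: its image under $T$ is dominated by both ACIM's, hence by the measure itself, and has the same mass. Therefore the positive parts $f=(h-h')^+$ and $g=(h'-h)^+$ are densities of non-zero invariant measures. The sets $E_f+\L$ and $E_g+\L$ are disjoint, yet by the claim each contains almost every point near $\xi$. This is a contradiction.
\qed

\section{Proof of Lemma \ref{Disc}}\label{D}

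Prescribing the digits $d_1,\dots,d_n$ divides $\X$ into finitely many sets. Each is convex, being an intersection of affine images of $\X$, and $T^n$ acts on it as a similitude of ratio $\beta^n$. Those of positive measure are called {\it $n$-cylinders}. They cover $\X$ up to a null set, and their diameters are at most $\beta^{-n}\diam\X$. Let $N_n$ be their number. We first show that there is a constant $K$ with
\begin{equation}\label{Count}
N_n\le K\beta^{2n}\qquad(n\ge1).
\end{equation}

Take a line $\ell$. The first $k$ digits divide $\ell\cap\X$ into $p_k$ intervals, possibly reduced to points, where $p_0\le1$. The images of these intervals under $\beta\zeta T^k$ have total length at most $\beta^{k+1}\diam\X$. An interval of length $\lambda$ meets at most $3+2\lambda/w$ cells, since each of the two integer coordinates of the cell changes at most $1+\lambda/w$ times along it. Hence
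$$
p_{k+1}\le 3p_k+\frac{2\diam\X}{w}\,\beta^{k+1}.
$$
As $3<\beta+1<\beta^2$, we get $p_k=O((\beta+1)^k)=o(\beta^{2k})$, uniformly in $\ell$. Fix $k\ge1$ such that every line meets at most $\beta^{2k}/4$ of the $k$-cylinders.

The {\it width} of a bounded convex set is the least width of a closed strip containing it. A convex set of width $t>0$ contains a disc of radius $t/6$.\footnote{In the closure, take a longest chord, of length $a$, and a point at distance at least $t/2$ from its line. They span a triangle of area at least $at/4$ and perimeter at most $3a$, whose inradius is therefore at least $t/6$.} Let $\delta>0$ be the least width of a $k$-cylinder. Every $(n+k)$-cylinder has the form $C\cap T^{-n}(D)$, where $C$ is an $n$-cylinder and $D$ is a $k$-cylinder meeting $T^n(C)$. There are two kinds of $C$.
\begin{itemize}
\item If $T^n(C)$ lies in a strip of width less than $\delta$, then each such $D$ meets the strip without being contained in it, and so meets one of its two boundary lines. There are at most $\beta^{2k}/2$ choices of $D$.
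\item Otherwise $T^n(C)$ contains a disc of radius $\delta/6$, and $m(C)\ge\pi(\delta/6)^2\beta^{-2n}$. There are $O(\beta^{2n})$ such $C$, each with at most $N_k$ choices of $D$.
\end{itemize}
Consequently
$$
\frac{N_{n+k}}{\beta^{2(n+k)}}\le\frac12\cdot\frac{N_n}{\beta^{2n}}+O(1),
$$
which proves (\ref{Count}).

Summing over the $n$-cylinders, we obtain $m(T^{-n}(S))\le N_n\beta^{-2n}m(S)\le Km(S)$ for every Borel set $S\subset\X$. Using a Banach limit, put
$$
\mu(S)=\LIM_{n\to\infty}\frac{m(E\cap T^{-n}(S))}{m(E)}.
$$
Then $\mu$ is finitely additive and $T$-invariant, with $\mu(E)=\mu(\X)=1$. Since $\mu\le Km/m(E)$, it is countably additive and absolutely continuous. Thus $E$ carries an ACIM.

It remains to find the disc. Choose a compact set $Q\subset E$ with $m(Q)=2a>0$. By (\ref{Count}), the $n$-cylinders $C$ with $m(T^n(C))<a/K$ have total measure at most $a$. Hence those which meet $Q$ and satisfy $m(T^n(C))\ge a/K$ have total measure at least $a$. They lie within distance $\beta^{-n}\diam\X$ of the compact set $Q$, so the measure of the part of their union outside $E$ tends to $0$. We can therefore select one of them, $C_n$, for each $n$, such that $m(C_n\setminus E)/m(C_n)\to0$. Since $T^n$ is a similitude on $C_n$ and $T^n(E)\subset E$,
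$$
m(T^n(C_n)\setminus E)\le m(\X)\,\frac{m(C_n\setminus E)}{m(C_n)}\longrightarrow0.
$$
The convex set $T^n(C_n)$ has area at least $a/K$, hence width at least $a/(K\diam\X)$. So it contains a disc whose radius $s>0$ does not depend on $n$. The continuous function $x\mapsto m(B(x,s)\setminus E)$ thus has infimum $0$ on the compact set $\overline{\X}$, and it vanishes at some point.
\qed

\section{Proof of Lemma \ref{Cut}}\label{C}

By scaling we may assume $s=1$, so that $w>2$. The sides of the cells form two families of parallel lines. Let $G$ be the closed set of points at distance at least $1$ from all these lines. A unit disc centered in $G$ lies in a single cell. Hence in case $(j)$ it suffices to show that the center $p$ of $B$ satisfies
$$
\dist(p,G)\le\nu_j-1.
$$

(1) Let $P$ be the closure of the cell containing $p$, and let $q$ be the point of the parallelogram $P\cap G$ nearest to $p$. Near $q$, this parallelogram coincides with the infinite sector $W'$ spanned by one of its four corners. A local minimum of a convex function is global, so $|p-q|=\dist(p,W')$. Let $W$ be the sector spanned by the corresponding corner $v\in\xi+\L$ of $P$. The line through $p$ perpendicular to the bisector of $W$ meets the two edges of $W$ at a common distance $t\ge|p-v|\ge\nu_1$ from $v$. As $\dist(\cdot,W')$ is convex, we only have to bound it at these two points.

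Take orthonormal coordinates in which $v=(0,0)$, the point in question is $(t,0)$, and $W$ lies in the upper half-plane. The angle of $W$ is at least $\theta$, so $W'$ contains $(x,1)$ for all $x\ge c$. The squared distance from $(t,0)$ to $W'$ is therefore at most
$$
1+\max\{c-\nu_1,0\}^2=(\nu_1-1)^2.
$$
This equality is clear for $c<2$. For $c\ge2$ we have $\nu_1\le c$, and it reduces to $c^2=2(c-1)\nu_1$.

(2) In oblique coordinates along the unit vectors $\eta_1/|\eta_1|$ and $\eta_2/|\eta_2|$, the set $G$ is a product of two closed subsets of $\R$ whose gaps have length $a=2/\sin\theta$. Thus $p$ lies in $G$, or on a segment of length $a$ with ends in $G$, or in a rhombus of side $a$ with vertices in $G$. The short diagonal divides the rhombus into two isosceles triangles with apex angle $\theta$ and circumradius
$$
R=\frac{a}{2\cos(\theta/2)}=\nu_2-1.
$$
Every point of a triangle is within the circumradius of some vertex.\footnote{If $p=\sum\lambda_iv_i$ is a convex combination of the vertices and $o$ is the circumcenter, then $\sum\lambda_i|v_i-p|^2=R^2-|p-o|^2$.} Since also $a/2\le R$, we have $\dist(p,G)\le R$ in all three cases.
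\qed

\section{Examples}

The two terms in $B_j$ play different roles in \S\ref{M}. The term $\nu_j$ pays for the loss when a disc is cut, while $2r/w$ lets the disc grow until its translates cover the plane.

\begin{exam}
For the unit square, $c=w=1$ and $2r=\sqrt2$. Only the cutting matters, and we find $B_1=2$ and $B_2=1+\sqrt2$. These are the ratios of the radius of a disc to the inradius of its half and of its quarter.
\end{exam}

\begin{exam}
The term $2r/w$ cannot be omitted. Given any $\beta>2$, choose $\zeta$ with $\operatorname{Re}(\beta\zeta)=-1/2$, and set $\eta_1=12\beta$, $\eta_2=\sqrt{-1}$ and $\xi=-2\beta$. For $z\in\X$ we have $|\operatorname{Re}(\beta\zeta z)+\frac12\operatorname{Re}z|<\beta$. Since $-4\beta\equiv8\beta$ modulo $\eta_1$, each of the disjoint rectangles
$$
\{z\in\X\mid|\operatorname{Re}z|<2\beta\},\qquad
\{z\in\X\mid|\operatorname{Re}z-8\beta|<2\beta\}
$$
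is an invariant set. By Lemma \ref{Disc}, there are at least two ACIM's, although $\theta=\pi/2$ and $\beta$ is arbitrarily large.
\end{exam}

\end{document}
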